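\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}
\title{Smoothness of the extremal decomposition of Markov chain Gibbs states on Cayley trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a non-extremal homogeneous Markov chain Gibbs state of a nearest-neighbor finite-spin model on a regular tree, and draw a pure state from its extremal decomposition. If the transfer matrix is invertible, we prove that the effective fields describing this pure state in any finite subtree have a joint $C^\infty$ density on an affine space of positive dimension. No condition is put on the temperature, on the sign of the interaction or on the external field. In particular, the random magnetization of the Ising free state and the random single-site marginal of the Potts free state have smooth densities in the whole region of non-extremality. Without invertibility the statement can fail, but we show that the law of the single-site marginal still obeys a H\"older bound, so that two independent pure states differ at every vertex. Earlier work established the absence of atoms for the law of the entire pure state, at low temperature or for Potts interactions.
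\end{abstract}

\tableofcontents

\section{Introduction}

On a tree, a homogeneous Gibbs state can be a mixture of a continuum of inhomogeneous pure states, even though the interaction contains no disorder. The basic example is the free state $\mu$ of the zero-field Ising model. On $\Z^d$ the free state is the average of the plus and minus states \cite{Bod06}. On the Cayley tree of order $d\geq2$ it is non-extremal exactly when
\begin{equation}\label{ising-threshold}
d(\tanh\beta)^2>1,
\end{equation}
see \cite{Hig77,BRZ95,Iof96}, and its decomposition
\[
\mu(\cdot)=\int\pi(\cdot|\omega)\,d\mu(\omega)=\int\nu(\cdot)\,d\alpha_\mu(\nu)
\]
is much harder to describe. Here $\pi(\cdot|\omega)$ is the pure state selected by the boundary condition $\omega$ at infinity, and $\alpha_\mu$ is its law under $\mu$.

Gandolfo, Maes, Ruiz and Shlosman \cite{GMRS20} showed that $\alpha_\mu$ has no atoms for the Ising free state at low temperature. Coquille, K\"ulske and Le Ny \cite{CKL} obtained the same conclusion for the free and central states of general ferromagnetic finite-spin models at low temperature, by means of Peierls bounds and branch overlaps. K\"ulske and Schubert \cite{KS24} extended that approach to the $A$-localized states of clock models. Recently Jiang and Lang \cite{JL26} removed the restriction on the temperature for the ferromagnetic Potts model, with or without a field: each of its homogeneous Markov chain states is either extremal or has an atomless decomposition measure.

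These theorems say that two independent pure states differ \emph{somewhere} on the infinite tree. They do not determine the type of the law of any local expectation, since an atomless measure on an infinite product may well have purely atomic finite-dimensional marginals. The law of the magnetization $\pi(\sigma_0|\omega)$ is of particular interest. Its variance is the Edwards--Anderson parameter, and it is governed by the distributional fixed point equation of the reconstruction problem \cite{MM06}, a close relative of the equation for the Bethe lattice spin glass \cite{CCST86}. The only randomness entering this equation is discrete. One might therefore expect a singular law at low temperature.

The purpose of this paper is to show that the law is in fact smooth. For the Ising free state we prove that, in the whole region \eqref{ising-threshold},
\[
\mu\bigl(\pi(\sigma_0|\cdot)\in dx\bigr)=g_\beta(x)\,dx\qquad\text{with }g_\beta\in C_c^\infty\bigl((-1,1)\bigr).
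\]
Our main result, Theorem \ref{thm-smooth}, is the corresponding statement for every non-extremal homogeneous Markov chain state of every finite-spin model with an invertible transfer matrix, and for the marginal of $\pi(\cdot|\omega)$ on any finite subtree. It covers the non-extremal states treated in \cite{GMRS20,CKL,KS24,JL26}, and shows that their decomposition measures are not only continuous but have smooth finite-dimensional marginals.

We give an example showing that invertibility cannot be dropped. For an arbitrary positive transfer matrix we prove in Theorem \ref{thm-holder} that non-extremality still implies
\[
\sup_{y}\,\mu\Bigl(\max_a|\pi(\sigma_0=a|\cdot)-y(a)|\leq r\Bigr)\leq Cr^{\vartheta}
\]
for some $\vartheta>0$. The alternative ``extremal or atomless'' thus holds for all these models, and it can be read off at a single site. We do not address the separate problem of locating the extremality threshold.

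Section \ref{sec-tools} fixes the setting. The theorems are stated in Section \ref{sec-results}, which ends with an outline of the method, and they are proved in Section \ref{sec-proofs}.

\section{Definitions and tools}\label{sec-tools}

\subsection{Models}

Throughout, $d\geq2$ and $q\geq2$. Let $V$ be the vertex set of the tree in which all degrees equal $d+1$. We fix a root $0$, write $|v|$ for the distance from $v$ to the root, and $v^-$ for the parent of $v\neq0$. A \emph{finite subtree} is a non-empty finite connected set $\Lambda\subset V$. Its outer boundary is $\partial\Lambda$, and $\partial_{\rm in}\Lambda$ is the set of vertices of $\Lambda$ having a neighbor outside $\Lambda$.

The spins $\sigma_v$ are the coordinates of $\Omega=\Z_q^V$. We consider formal Hamiltonians
\[
H(\omega)=\sum_{v\sim w}\Phi(\omega_v,\omega_w)+\sum_v\Psi(\omega_v),
\]
where $\Phi$ is any real symmetric function and $\Psi$ is any real function. At inverse temperature $\beta$ the Gibbs kernels $\gamma_\Lambda(\cdot|\omega)$ depend only on the positive symmetric \emph{transfer matrix}
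\[
Q(a,b)=\exp\Bigl(-\beta\Phi(a,b)-\beta\,\frac{\Psi(a)+\Psi(b)}{d+1}\Bigr).
\]
Whether $Q$ is invertible does not depend on $\Psi$. For the Potts interaction $\Phi(a,b)=J1_{a\neq b}$ it is invertible as soon as $\beta J\neq0$. In the ferromagnetic class of \cite{CKL,KS24} one has $\Phi(a,a)=0$ and $\Phi(a,b)\geq u>0$ for $a\neq b$, so diagonal dominance gives invertibility when $(q-1)e^{-\beta u}<1$.

\subsection{Extremal decomposition}

We use the following facts from \cite[Chapter 7]{Geo}. A Gibbs measure is extremal if and only if it is trivial on the tail $\sigma$-algebra $\F_\infty$, and distinct extremal Gibbs measures are mutually singular. If $\mu$ is a Gibbs measure, then for $\mu$-a.e.\ $\omega$ the weak limit
\[
\pi(\cdot|\omega)=\lim_{n\to\infty}\gamma_{\{v:|v|<n\}}(\cdot|\omega)
\]
exists and is an extremal Gibbs measure. The kernel $\pi$ is a version of $\mu(\cdot|\F_\infty)$, and its law under $\mu$ is the extremal decomposition measure $\alpha_\mu$. We write
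\[
\pi_v(\omega)=\bigl(\pi(\sigma_v=a|\omega)\bigr)_{a\in\Z_q}
\]
for the random single-site marginal at $v$.

\subsection{Tree-indexed Markov chains}

By a \emph{homogeneous Markov chain state} we mean a Gibbs measure $\mu$ which is a tree-indexed Markov chain and is invariant under all automorphisms of the tree. These states correspond to the positive solutions of $\lambda=(Q\lambda)^d$, see \cite{Zac83} and \cite[Chapter 12]{Geo}. For every finite subtree $\Lambda\ni0$,
\begin{equation}\label{chain}
\mu(\sigma_\Lambda=\eta)=p(\eta_0)\prod_{v\in\Lambda\setminus\{0\}}P(\eta_{v^-},\eta_v),
\end{equation}
where $P(a,b)=Q(a,b)\lambda(b)/(Q\lambda)(a)$ and $p(a)\propto\lambda(a)(Q\lambda)(a)$. The stochastic matrix $P$ is positive and reversible with respect to $p$. It is invertible if and only if $Q$ is. Free states of clock models, central states and $A$-localized states are all of this form.

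Fields acting on one spin matter only up to an additive constant. We therefore work in
\[
\HH=\R^q/\R\mathbf 1,\qquad\|x\|=\max_ax(a)-\min_ax(a),
\]
and write $[x]$ for the class of $x\in\R^q$. When representatives or a Euclidean structure are needed, we identify $\HH$ with the vectors of sum zero. Linear forms on $\HH$ are the maps $x\mapsto\sum_a\ell_ax(a)$ with $\sum_a\ell_a=0$. Products, exponentials and logarithms of vectors are taken coordinatewise. A field is transmitted across an edge by the map
\begin{equation}\label{def-F}
F:\HH\to\HH,\qquad F(x)=[\log Pe^x].
\end{equation}

\section{Results}\label{sec-results}

\subsection{Continuity of the decomposition at a single site}

The first theorem needs no assumption on the transfer matrix.

\begin{thm}[H\"older bound]\label{thm-holder}
Let $\mu$ be a non-extremal homogeneous Markov chain state. There are $C,\vartheta>0$ such that for all $v\in V$, $y\in\R^q$ and $r>0$,
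\[
\mu\bigl(\|\pi_v-y\|_\infty\leq r\bigr)\leq Cr^\vartheta .
\]
\end{thm}

\begin{cor}\label{cor-dichotomy}
For a homogeneous Markov chain state $\mu$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\mu$ is not extremal;
\item[(ii)] for $\mu\otimes\mu$-a.e.\ $(\omega,\omega')$ one has $\pi_v(\omega)\neq\pi_v(\omega')$ for every $v\in V$;
\item[(iii)] for $\mu\otimes\mu$-a.e.\ $(\omega,\omega')$ one has $\pi(\cdot|\omega)\perp\pi(\cdot|\omega')$;
\item[(iv)] $\alpha_\mu$ has no atoms.
\end{enumerate}
\end{cor}

\begin{proof}
Under (i) each $\pi_v$ has an atomless law, and (ii) follows because $V$ is countable. Distinct extremal states are singular, so (ii) implies (iii). An atom of $\alpha_\mu$ would make the two states equal with positive probability, so (iii) implies (iv). Finally $\alpha_\mu$ is a Dirac mass when $\mu$ is extremal.
\end{proof}

By the Kesten--Stigum criterion \cite{KS66,MP03}, (i) holds if $P$ has an eigenvalue $\theta\neq1$ with $d\theta^2>1$. All eigenvalues are at least $1-2p_1$, where $p_1=\max_a(1-P(a,a))$ is the laziness parameter of \cite{CKL}. The conclusion (iii) of the main theorem of that paper therefore holds under the single condition $p_1<\frac12(1-d^{-1/2})$.

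\subsection{Smoothness of the extremal decomposition}

\begin{defn}[Effective fields]\label{def-fields}
Let $\mu$ be a homogeneous Markov chain state and $\Lambda$ a finite subtree. The effective fields $h^\Lambda(\omega)=(h^\Lambda_w)_{w\in\partial_{\rm in}\Lambda}\in\HH^{\partial_{\rm in}\Lambda}$ are defined by
\begin{equation}\label{eq-fields}
\pi(\sigma_\Lambda=\eta|\omega)\ \propto\ \mu(\sigma_\Lambda=\eta)\exp\sum_{w\in\partial_{\rm in}\Lambda}h^\Lambda_w(\eta_w),\qquad\eta\in\Z_q^\Lambda .
\end{equation}
\end{defn}

Such fields exist for $\mu$-a.e.\ $\omega$ by Lemma \ref{lem-messages}. They are unique, since a sum $\sum_wh_w(\eta_w)$ is constant in $\eta$ only if each term is. They are thus coordinates for the restriction of the pure state to $\Lambda$. Our main result is the following.

\begin{thm}[Smooth densities]\label{thm-smooth}
Suppose that $Q$ is invertible, and let $\mu$ be a non-extremal homogeneous Markov chain state. There is a linear subspace $W\neq\{0\}$ of $\HH$ with the following property. For every finite subtree $\Lambda$, the law of $h^\Lambda$ under $\mu$ is carried by a translate of $W^{\partial_{\rm in}\Lambda}$, and it has a compactly supported $C^\infty$ density with respect to Lebesgue measure on that translate.
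\end{thm}

The marginal of $\alpha_\mu$ in a ball is therefore a smooth measure whose dimension grows proportionally to the volume of the ball. For individual observables we obtain a dichotomy.

\begin{cor}\label{cor-local}
Under the assumptions of Theorem \ref{thm-smooth}, let $f$ be a real function of finitely many spins. Then $\pi(f|\cdot)$ is either $\mu$-a.s.\ constant or has an absolutely continuous law.
\end{cor}

\begin{proof}
For a large enough $\Lambda$, \eqref{eq-fields} expresses $\pi(f|\cdot)$ as a real-analytic function of $h^\Lambda$. If this function is not constant on the translate of $W^{\partial_{\rm in}\Lambda}$, it is a submersion there outside a Lebesgue null set. Preimages of null sets are then null.
\end{proof}

In the two classical cases the space $W$ is as large as possible.

\begin{cor}[Ising and Potts models]\label{cor-potts}
Let $\mu$ be either a homogeneous Markov chain state of a model with $q=2$, or the free state of the zero-field Potts model with any $q\geq2$ and $J\in\R$. If $\mu$ is not extremal, then Theorem \ref{thm-smooth} applies with $W=\HH$, and $\pi_0$ has a compactly supported $C^\infty$ density on the open $(q-1)$-dimensional simplex. In particular, the magnetization $\pi(\sigma_0|\cdot)$ of the Ising free state has a $C^\infty$ density if and only if \eqref{ising-threshold} holds.
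\end{cor}

\begin{proof}
In both cases a singular $Q$ has rank one. Then $\mu$ is a product measure, and so it is extremal. Hence $Q$ is invertible. If $q=2$, then $\dim\HH=1$ and $W=\HH$. For the Potts free state, the law of $h^{\{0\}}$ is invariant under permutations of the spin values. So is $W$, which is the direction of the affine hull of its support. The symmetric group acts irreducibly on $\HH$, so again $W=\HH$. It remains to note that $h\mapsto pe^h/\sum_ap(a)e^{h(a)}$ is a diffeomorphism from $\HH$ onto the open simplex.
\end{proof}

In Section \ref{sec-examples} we show that $W$ can be a proper subspace, and that Theorem \ref{thm-smooth} can fail when $Q$ is singular.

\subsection{Regularity for the distributional fixed point equation}

The laws of the fields sent along an edge, conditioned on the spin which receives them, solve the system
\begin{equation}\label{RDE}
\rho_a=\sum_{b\in\Z_q}P(a,b)\,F_*\bigl(\rho_b^{*d}\bigr),\qquad a\in\Z_q .
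\end{equation}
Here $\rho^{*d}$ is the $d$-fold convolution and $F_*$ denotes the image under $F$. Theorem \ref{thm-smooth} follows from a statement on all solutions of this system.

\begin{thm}\label{thm-RDE}
Let $P$ be a positive invertible stochastic matrix, and let $(\rho_a)_{a\in\Z_q}$ be probability measures on $\HH$ solving \eqref{RDE}. Either all $\rho_a$ are the same Dirac mass, or they are carried by a common affine subspace $A$ of positive dimension and have compactly supported $C^\infty$ densities on $A$.
\end{thm}

This also applies to the symmetric $\pm J$ spin glass of \cite{CCST86}. There the cavity field satisfies $X\overset{\rm law}{=}\pm\operatorname{artanh}(\tanh\beta\,\tanh(X_1+\dots+X_d))$, with independent copies $X_j$ of $X$ and an independent fair sign. Its law $\rho$ is symmetric, so $\rho_+=\rho_-=\rho$ solves \eqref{RDE} for the Ising matrix $P$. Every solution other than $X=0$ thus has a smooth density.

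\subsection{Structure of the proofs}

We derive \eqref{RDE} in Section \ref{sec-messages}. This step is standard, see e.g.\ \cite{MM06}. Along one branch of the tree the equation becomes a random composition of contractions. Reversibility makes these contractions bi-Lipschitz even when $P$ is singular. Theorem \ref{thm-holder} then follows from a recursion for the concentration function, in the spirit of the regularity theory for stationary measures of random matrix products \cite{Gui90}.

The proof of Theorem \ref{thm-RDE} has three parts. We first show that the $\rho_a$ live on an affine space $A$ and charge no proper analytic subset of it. One step uses a branching inequality $r\leq r^d$, which is also the mechanism behind the zero-one law of \cite{JL26}. We then prove the Key Lemma \ref{key-lemma}: the Fourier transforms of the $\rho_a$ vanish at infinity. For this we explore $K$ disjoint branches, and stop each one when its remaining influence on the phase has dropped to a fixed size. At high frequency these $K$ influences become additive, and each of them damps the Fourier transform by a fixed factor. Finally we upgrade this decay, which comes with no rate, to smoothness.

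The scheme of first proving decay and then improving it is known for \emph{linear} distributional equations, see \cite{FJ00,Liu01}. There it rests on a closed equation for the characteristic function. No such equation is available for \eqref{RDE}, and we use Sobolev norms instead.

\section{Proofs}\label{sec-proofs}

Put $\delta=\min_{a,b}P(a,b)>0$. We have
\begin{equation}\label{contraction}
\|F(x)\|\leq\log(1/\delta),\qquad\|F(x)-F(x')\|\leq(1-\delta)\|x-x'\| .
\end{equation}
The first bound follows from $(Pe^x)(a)\geq\delta(Pe^x)(b)$. For the second, the differential of $F$ at $x$ is induced by the stochastic matrix
\[
P_x(a,b)=\frac{P(a,b)e^{x(b)}}{(Pe^x)(a)}\geq\delta\,\frac{e^{x(b)}}{\sum_ce^{x(c)}},
\]
whose rows have a common part of mass $\delta$. If $P$ is invertible, then $F$ is injective and each $P_x$ is invertible. In that case $F$ is a real-analytic diffeomorphism from $\HH$ onto an open subset of $\HH$.

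\subsection{Messages and their recursion along a branch}\label{sec-messages}

\begin{lemma}\label{lem-messages}
Let $\mu$ be a homogeneous Markov chain state. There are tail-measurable $\HH$-valued random variables $(X_v)_{v\neq0}$ and a solution $(\rho_a)$ of \eqref{RDE} such that, for every finite subtree $\Lambda\ni0$:
\begin{enumerate}
\item[(i)] \eqref{eq-fields} holds $\mu$-a.s.\ with $h^\Lambda_w=\sum_{v\in\partial\Lambda:\,v^-=w}X_v$;
\item[(ii)] under $\mu(\cdot|\sigma_\Lambda=\eta)$ the variables $X_v$, $v\in\partial\Lambda$, are independent with laws $\rho_{\eta_{v^-}}$.
\end{enumerate}
If all $\rho_a$ are the same Dirac mass, then $\mu$ is extremal.
\end{lemma}

\begin{proof}
For $n\geq|v|$ let $S_{v,n}$ be the set of vertices at distance $n$ from the root in the subtree of $v$ and its descendants. Let $X_v^n(\omega)$ be the class of the vector
\[
a\mapsto\log\mu\bigl(\sigma_{S_{v,n}}=\omega_{S_{v,n}}\,\big|\,\sigma_{v^-}=a\bigr).
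\]
Summing over $\sigma_v$ in \eqref{chain} gives, for $n>|v|$,
\begin{equation}\label{BP}
X^n_v=F\Bigl(\sum_{w:\,w^-=v}X^n_w\Bigr).
\end{equation}
In particular these variables are uniformly bounded. By Bayes' formula and the Markov property, the conditional law of $\sigma_{v^-}$ given the spins in $\bigcup_{k\geq n}S_{v,k}$ is proportional to $pe^{X^n_v}$. By backward martingale convergence, $X_v^n$ has an a.s.\ limit $X_v$. The limits are tail-measurable and satisfy \eqref{BP}.

For large $n$, the conditional law of $\sigma_\Lambda$ given the spins at distance at least $n$ from the root is proportional to $\mu(\sigma_\Lambda=\eta)\exp\sum_{v\in\partial\Lambda}X^n_v(\eta_{v^-})$. Letting $n\to\infty$ proves (i).

Each $X_v$ is the same function of the spins in the subtree of $v$. Hence its law $\rho_a$ given $\sigma_{v^-}=a$ does not depend on $v$, and (ii) is the Markov property. Conditioning on $\sigma_v$ in the limit of \eqref{BP} gives \eqref{RDE}. If the $\rho_a$ are one Dirac mass, then by (i) the extremal state $\pi(\cdot|\omega)$ is a.s.\ constant, and so it equals $\mu$.
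\end{proof}

From now on $(\rho_a)$ is a solution of \eqref{RDE}, and $\rho=q^{-1}\sum_a\rho_a$. The equation gives $\rho_a\geq\delta\rho_b$ for all $a,b$. All these measures therefore have the same null sets and the same support.

For $z\in\HH$ put $T_z(x)=F(x+z)$. The \emph{branch process started from $a$} is the sequence $(b_j,z_j)_{j\geq1}$ defined as follows. Set $b_0=a$. Given the past, draw $b_j$ from $P(b_{j-1},\cdot)$, and then $z_j$ from $\rho_{b_j}^{*(d-1)}$. We write
\[
\Theta_j=T_{z_1}\circ\dots\circ T_{z_j},\qquad\Theta_0={\rm id}.
\]
For bounded measurable $f$, \eqref{RDE} says that $\rho_{b_j}(f\circ\Theta_j)$ is a martingale. Thus for every bounded stopping time $\tau$,
\begin{equation}\label{stopping}
\rho_a(f)=\E\bigl[\rho_{b_\tau}(f\circ\Theta_\tau)\bigr].
\end{equation}

\subsection{The H\"older bound}\label{sec-holder}

In this subsection $P$ is reversible with respect to $p$, and may be singular. Let $\CC_0$ be the closure of $F(\HH)$. This compact set carries every $\rho_a$. Let $\ZZ_0$ be the sum of $d-1$ copies of $\CC_0$.

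\begin{lemma}\label{lem-bilip}
There is $c\in(0,1)$ such that $\|T_zx-T_zx'\|\geq c\|x-x'\|$ for all $x,x'\in\CC_0$ and $z\in\ZZ_0$.
\end{lemma}

\begin{proof}
Let $\mathcal R\subset\R^q$ be the range of $P$, and define $L_z:\mathcal R\to\mathcal R$ by $L_zy=P(e^zy)$. The matrix $P$ is self-adjoint in $\ell^2(p)$. If $y=Pg$ and $L_zy=0$, then
\[
0=\langle g,P(e^zy)\rangle_p=\langle y,e^zy\rangle_p,
\]
so $y=0$. Hence $L_z$ is invertible, and by compactness $L_z^{-1}$ is bounded uniformly in $z\in\ZZ_0$.

Every element of $\CC_0$ has the form $[\log y]$ with $y\in\mathcal R$ positive. Write $x=[\log y]$ and $x'=[\log y']$, scaled so that $(L_zy)(0)=(L_zy')(0)=1$. The entries of $y,y',L_zy,L_zy'$ then lie in a fixed compact subset of $(0,\infty)$. With uniform constants,
\begin{align*}
\|x-x'\|\leq C_1\|y-y'\|_\infty&\leq C_2\|L_zy-L_zy'\|_\infty\\
&\leq C_3\|\log L_zy-\log L_zy'\|_\infty .
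\end{align*}
The last vector represents $T_zx-T_zx'$ and has a vanishing coordinate. Its supremum norm is therefore at most $\|T_zx-T_zx'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-holder}]
Take $(\rho_a)$ from Lemma \ref{lem-messages} and set
\[
\mathcal Q(r)=\max_a\,\sup\{\rho_a(B):B\text{ closed},\ \diam B\leq r\}.
\]
Since $\mu$ is not extremal, the common support contains two distinct points, say at distance $6r_0$. A set of diameter at most $3r_0$ misses the ball of radius $r_0$ around one of them. Hence $s:=\mathcal Q(3r_0)<1$. Fix $n\geq1$ with $(1-\delta)^n\diam\CC_0\leq r_0$.

Let $B$ be closed with $\diam B\leq r\leq r_0$, and let $B'$ be its closed $r_0$-neighborhood. On the event $\mathcal E=\{\Theta_n(\CC_0)\cap B\neq\emptyset\}$ we have $\Theta_n(\CC_0)\subset B'$ by \eqref{contraction}. So \eqref{stopping} gives $\mathbb P(\mathcal E)\leq\rho_a(B')\leq s$. The set $\CC_0\cap\Theta_n^{-1}(B)$ is empty off $\mathcal E$, and has diameter at most $c^{-n}r$ by Lemma \ref{lem-bilip}. Using \eqref{stopping} again, we find
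\[
\mathcal Q(r)\leq s\,\mathcal Q(c^{-n}r),\qquad r\leq r_0 .
\]
Thus $\mathcal Q(c^{nk}r_0)\leq s^k$ for all $k\geq0$, and
\begin{equation}\label{holder-rho}
\mathcal Q(r)\leq Cr^\vartheta\quad\text{for all }r>0,\qquad\vartheta=\frac{\log s}{n\log c}>0 .
\end{equation}
The field $h=h^{\{0\}}$ has law $\sum_ap(a)\rho_a^{*(d+1)}$. Convolution and mixing preserve the bound \eqref{holder-rho}. Since $h$ is bounded, the entries of $\pi_0\propto pe^h$ are bounded away from zero, and $h=[\log(\pi_0/p)]$ is a Lipschitz function of $\pi_0$. This proves the theorem at the root, and by homogeneity at every vertex.
\end{proof}

\subsection{Non-concentration on analytic sets}\label{sec-analytic}

In Sections \ref{sec-analytic}--\ref{sec-bootstrap} the matrix $P$ is invertible. Reversibility is not used.

\begin{lemma}\label{lem-affine}
There is an affine subspace $A\subset\HH$ such that:
\begin{enumerate}
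\item[(i)] $\rho(A)=1$, and $F(x_1+\dots+x_d)\in A$ for all $x_1,\dots,x_d\in A$;
\item[(ii)] if $K\geq1$ and $f\not\equiv0$ is real-analytic on $A^K$, then $\rho^{\otimes K}(f=0)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a $k$-manifold we mean a connected embedded real-analytic submanifold of $\HH$ of dimension $k$. Points are $0$-manifolds. Let $k$ be the least integer for which some $k$-manifold has positive $\rho$-mass. Then:
\begin{itemize}
\item[(Z)] If $f\not\equiv0$ is analytic on a $k$-manifold, its zero set is $\rho$-null.
\end{itemize}
Indeed, for $k=0$ the zero set is empty. For $k\geq1$, in a chart around a zero $x$, some partial derivative of $f$ (possibly $f$ itself) vanishes at $x$ and has non-zero gradient there. The zero set is thus covered by countably many $(k-1)$-manifolds.

\medskip\noindent
\emph{Step 1: tangent spaces.}
Let $N,N'$ be $k$-manifolds, and let $x\in N\cap N'$ satisfy $T_xN\neq T_xN'$. Some local defining function of $N'$ has a differential which does not vanish on $T_xN$. Near $x$, the set $N\cap N'$ therefore lies in a $(k-1)$-manifold. It follows that $T_xN=T_xN'$ for $\rho$-a.e.\ $x\in N\cap N'$.

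Choose $k$-manifolds $N_1,N_2,\dots$ whose union $R$ has the largest $\rho$-mass among all such countable unions. For $x\in R$ put $\Tan(x)=T_xN_j$, where $j$ is the first index with $x\in N_j$. By maximality and the preceding paragraph, every $k$-manifold $N$ satisfies
\begin{equation}\label{tangent}
x\in R\ \text{ and }\ \Tan(x)=T_xN\qquad\text{for $\rho$-a.e.\ }x\in N .
\end{equation}

\medskip\noindent
\emph{Step 2: the tangent space is constant.}
Since $F$ is an analytic diffeomorphism onto an open set, $F^{-1}(R)$ is a countable union of $k$-manifolds. Let $N$ be one of them. Apply \eqref{tangent} to the translates $N-\sum_{l\neq j}x_l$ and use Fubini's theorem. For $\rho^{\otimes d}$-a.e.\ $(x_1,\dots,x_d)$ whose sum $s$ lies in $N$, we obtain $x_j\in R$ and $\Tan(x_j)=T_sN$ for every $j$. Hence \eqref{RDE} gives $\rho_a(R)\leq\sum_bP(a,b)t_b$, where
\[
t_b=\rho_b^{\otimes d}\bigl(x_1,\dots,x_d\in R,\ \Tan(x_1)=\Tan(x_2)\bigr).
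\]
Let $r=\max_a\rho_a(R)>0$. For a maximizing $a$ we get $r\leq\sum_bP(a,b)t_b\leq r^d$. So $r=1$ and $t_b=1$ for all $b$. Consequently $\rho(R)=1$, and $\Tan$ is $\rho$-a.e.\ equal to a fixed $k$-dimensional subspace $W$.

Suppose that $\rho(N_j)>0$, and let $\ell$ be a linear form vanishing on $W$. The squared length of the gradient of $\ell|_{N_j}$ is analytic on $N_j$, and vanishes $\rho$-a.e.\ there by \eqref{tangent}. By (Z) it vanishes identically. Thus $N_j$ lies in a coset of $W$, and $\rho$ is carried by countably many cosets of $W$.

\medskip\noindent
\emph{Step 3: $F$ acts injectively on cosets.}
Let $D$ be a coset of $W$ with $\rho_b^{*d}(D)>0$; this condition does not depend on $b$. The $k$-manifold $F(D)$ has positive $\rho$-mass, so it meets some coset $D'$ in a set of positive mass. By (Z), applied to the affine equations of $D'$, we have $F(D)\subset D'$. The dimensions agree, so $F(D)$ is open in $D'$. We claim that $F^{-1}(D')=D$.

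Take $s,s'\in\R^q$ with $[s]\in D$ and $F([s'])\in D'$. Put $x=\log Pe^s$ and $x'=\log Pe^{s'}$, and consider the entire function
\[
G(t)=P^{-1}\exp\bigl((1-t)x+tx'\bigr),\qquad t\in\mathbb C .
\]
It satisfies $G(0)=e^s$ and $G(1)=e^{s'}$. For real $t$ near $0$, the class of $(1-t)x+tx'$ lies in $F(D)$, so $G(t)$ is positive and $[\log G(t)]\in D$. Let $\ell$ be a linear form vanishing on $W$. The meromorphic function $\sum_a\ell_aG_a'/G_a$ vanishes on a real interval, hence everywhere. Therefore $\sum_a\ell_a\log|G_a|$ is locally constant off the zeros of the $G_a$. These zeros form a closed discrete subset of $\mathbb C$, whose complement is connected. Comparing $t=0$ and $t=1$ yields $\ell(s)=\ell(s')$. As $\ell$ was arbitrary, $[s']\in D$.

\medskip\noindent
\emph{Step 4: there is only one coset.}
Let $\bar\rho_a$ be the image of $\rho_a$ in $\HH/W$. It is purely atomic, and we view it as an element of $\ell^2(\HH/W)$. By Step 3 the map $D\mapsto D'$ is injective, so \eqref{RDE} implies
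\[
\max_a\|\bar\rho_a\|_2\leq\max_b\|\bar\rho_b^{*d}\|_2\leq\max_b\|\bar\rho_b*\bar\rho_b\|_2 .
\]
The $\bar\rho_b$ all have the same atoms. Suppose there are at least two. Then $\bar\rho_b*\bar\rho_b$ is a non-trivial convex combination of translates of $\bar\rho_b$. These translates are distinct, because no probability measure on a real vector space is invariant under a non-zero translation. Strict convexity of $\ell^2$ gives $\|\bar\rho_b*\bar\rho_b\|_2<\|\bar\rho_b\|_2$ for every $b$, a contradiction.

So $\rho$ is carried by one coset $A$ of $W$, and Step 3 with $D=A+\dots+A$ proves (i). For $K=1$, (ii) is (Z) applied to $A$. For $K>1$ choose $w\in A^{K-1}$ with $f(\cdot,w)\not\equiv0$. Then $f(x,\cdot)\not\equiv0$ for $\rho$-a.e.\ $x$, and we conclude by induction and Fubini's theorem.
\end{proof}

If $A$ is a point, we are in the first case of Theorem \ref{thm-RDE}. Until the end of Section \ref{sec-bootstrap} we assume that its direction $W$ has dimension $m\geq1$.

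\subsection{A compact family of phases}

Let $\CC=\{x\in A:\|x\|\leq1+\log(1/\delta)\}$, and let $\ZZ$ be the sum of $d-1$ copies of $\CC$. The compact set $\CC$ carries every $\rho_a$ and has non-empty interior in $A$. For $z\in\ZZ$, the map $T_z$ is an open map from $A$ to $A$ with values in $\CC$. In the branch process, $z_j\in\ZZ$ almost surely. For a continuous real function $g$ we write $\osc g=\max_\CC g-\min_\CC g$.

\begin{defn}[Phases]
Let $\LL_{K,N}$ be the set of functions on $A^K$ of the form
\[
f=t_0+\sum_{l=1}^Nt_l\log Z_l,\qquad Z_l(x_1,\dots,x_K)=\sum_{\eta\in\Z_q^K}c_l(\eta)\,e^{x_1(\eta_1)+\dots+x_K(\eta_K)},
\]
where $t_0,\dots,t_N\in\R$, $t_1+\dots+t_N=0$, and each $c_l$ is a probability vector.
\end{defn}

The condition on the $t_l$ makes $f$ independent of the representatives of the $x_j$. Allowing arbitrary non-zero non-negative vectors $c_l$ gives the same class, since a normalization only changes $t_0$. The following properties are then immediate.
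\begin{itemize}
\item Linear forms on $\HH$ belong to $\LL_{1,q}$.
\item $\LL_{K,N}$ is stable under adding constants and multiplying by scalars. Differences of its elements belong to $\LL_{K,2N}$.
\item Freezing a variable, or substituting $x_j=F(y_1+\dots+y_d)$, changes $K$ but not $N$. In particular $\LL_{1,q}$ is stable under $g\mapsto g\circ T_z$ for $z\in\ZZ$.
\end{itemize}
In the next lemma no bound is imposed on the coefficients $t_l$.

\begin{lemma}\label{lem-compact}
Every sequence in $\LL_{K,N}$ which is uniformly bounded on $\CC^K$ has a subsequence converging uniformly on $\CC^K$ to the restriction of a real-analytic function on $A^K$. In particular, for each $M$ the functions of $\LL_{K,N}$ bounded by $M$ on $\CC^K$ are uniformly equicontinuous there.
\end{lemma}

\begin{proof}
Use representatives of sum zero. For $f$ as in the definition, put $D_f=\prod_lZ_l$ and $V_f=D_f\nabla f$, the gradient being taken along $A^K$. Then
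\[
V_f=\sum_lt_l\Bigl(\prod_{l'\neq l}Z_{l'}\Bigr)\nabla Z_l
\]
lies in a finite-dimensional space $\mathcal V$ of analytic vector fields on $A^K$, which depends only on $A$, $K$ and $N$. Fix a norm on $\mathcal V$.

Let $(f_n)$ be uniformly bounded on $\CC^K$, and suppose first that $(V_{f_n})$ is bounded in $\mathcal V$. Along a subsequence, the vectors $c_l$ converge, $V_{f_n}\to V$ in $\mathcal V$, and $f_n$ converges at one point of $\CC^K$. Then $D_{f_n}$ converges locally uniformly to a positive analytic function $D$, and $\nabla f_n\to V/D$ locally uniformly. Hence $f_n$ converges locally uniformly to a function with gradient $V/D$, and this function is analytic.

If instead $\|V_{f_n}\|\to\infty$ along a subsequence, apply the above to $f_n/\|V_{f_n}\|$. The limit is analytic and vanishes on $\CC^K$, hence on $A^K$. But its gradient is $V/D$ with $\|V\|=1$. So this case does not occur. The last assertion follows from the Arzel\`a--Ascoli theorem.
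\end{proof}

\begin{lemma}\label{lem-uniform}
There are $c_0,\kappa\in(0,1)$ such that for all $g\in\LL_{1,q}$:
\begin{enumerate}
\item[(i)] $\osc(g\circ T_z)\geq c_0\osc g$ for every $z\in\ZZ$;
\item[(ii)] if $\osc g\geq c_0$, then $|\rho_a(e^{\ii g})|\leq\kappa$ for every $a$.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(iii)] for all $K,N\geq1$ and $\varepsilon>0$ there is $\zeta>0$ such that, for all $f\in\LL_{K,N}$ and $a_1,\dots,a_K\in\Z_q$,
\[
\rho_{a_1}\otimes\dots\otimes\rho_{a_K}\Bigl(|f|<\zeta\max_{\CC^K}|f|\Bigr)\leq\varepsilon .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise there are $g_n$ with minimum $0$ and maximum $1$ on $\CC$, and $z_n\in\ZZ$, such that $\osc(g_n\circ T_{z_n})\to0$. By Lemma \ref{lem-compact} we may assume that $z_n\to z$ and that $g_n\to g$ uniformly on $\CC$, with $g$ analytic on $A$ and $\osc g=1$. Then $g$ is constant on $T_z(\CC)$, which has non-empty interior in $A$. This is a contradiction.

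(ii) Consider first the functions with $c_0\leq\osc g\leq1$, normalized by $\min_\CC g=0$. If no $\kappa<1$ works for them, Lemma \ref{lem-compact} gives an index $a$ and a non-constant analytic $g$ with $0\leq g\leq1$ on $\CC$ and $|\rho_a(e^{\ii g})|=1$. Then $e^{\ii g}$, and hence $g$, is $\rho_a$-a.s.\ constant. This contradicts Lemma \ref{lem-affine}(ii).

Now let $\osc g>1$. Run the branch process from $a$, and let $\tau$ be the first $j$ with $\osc(g\circ\Theta_j)\leq1$. This stopping time is bounded, by \eqref{contraction} and the uniform continuity of $g$ on $\CC$. By (i) we have $\osc(g\circ\Theta_\tau)\geq c_0$. The first case and \eqref{stopping} give $|\rho_a(e^{\ii g})|\leq\kappa$.

(iii) Otherwise there are a fixed product measure $\nu$ of the stated form and functions $f_n$ with $\max_{\CC^K}|f_n|=1$ and $\nu(|f_n|<1/n)>\varepsilon$. A subsequential limit $f$ is analytic and not identically zero, and $\nu(|f|\leq t)\geq\varepsilon$ for all $t>0$. Thus $\nu(f=0)\geq\varepsilon$, again contradicting Lemma \ref{lem-affine}(ii).
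\end{proof}

\subsection{Key lemma}

For a linear form $\xi$ on $\HH$, both $|\rho_a(e^{\ii\xi})|$ and $\osc\xi$ depend only on the restriction of $\xi$ to $W$. Moreover $\osc$ is a norm on the dual of $W$.

\begin{lemma}[Key Lemma]\label{key-lemma}
For every $a$, we have $\rho_a(e^{\ii\xi})\to0$ as $\osc\xi\to\infty$.
\end{lemma}

\begin{proof}
Define $F_k:A^{d^k}\to A$ by $F_0={\rm id}$ and
\[
F_{k+1}(x^1,\dots,x^d)=F\bigl(F_k(x^1)+\dots+F_k(x^d)\bigr),\qquad x^1,\dots,x^d\in A^{d^k}.
\]
Fix $k\geq1$ and $\varepsilon>0$, and put $K=d^k$. Iterating \eqref{RDE} shows that $\rho_a$ is a finite convex combination of images under $F_k$ of product measures $\nu=\rho_{a_1}\otimes\dots\otimes\rho_{a_K}$. Put $\varphi=\xi\circ F_k\in\LL_{K,q}$. We will show that each such $\nu$ satisfies
\begin{equation}\label{key-bound}
\limsup_{\osc\xi\to\infty}|\nu(e^{\ii\varphi})|\leq\kappa^K+K\varepsilon .
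\end{equation}
Since $\kappa$ does not depend on $k$, the lemma follows by letting first $\varepsilon\to0$ and then $k\to\infty$.

Take $\zeta$ from Lemma \ref{lem-uniform}(iii) for the class $\LL_{K-1,2q}$ and this $\varepsilon$. Set $M=1/\zeta$. Note that $M$ does not depend on $\xi$.

\medskip\noindent
\emph{Step 1: stopping the branches.}
For $1\leq j\leq K$, write $\varphi_j(x;w)$ for the value of $\varphi$ when its $j$-th argument is $x$ and the others are given by $w\in\CC^{K-1}$. The influence of a compact set $D\subset\CC$ in position $j$ is
\[
I_j(D)=\max\bigl\{|\varphi_j(x;w)-\varphi_j(x';w)|:\ x,x'\in D,\ w\in\CC^{K-1}\bigr\}.
\]
For fixed $w$, the function $\varphi_j(\cdot;w)$ is $\xi$ composed with $k$ maps $T_z$, $z\in\ZZ$. Lemma \ref{lem-uniform}(i) thus gives $I_j(\CC)\geq c_0^k\osc\xi$. We assume that $c_0^k\osc\xi>M$.

Run $K$ independent branch processes $(b^j_n,z^j_n)_n$, started from $a_1,\dots,a_K$, with associated maps $\Theta^j_n$. Define
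\[
\tau_j=\min\{n:\ I_j(\Theta^j_n(\CC))\leq M\},\qquad D_j=\Theta^j_{\tau_j}(\CC).
\]
Then $\tau_j\geq1$ is a stopping time of the $j$-th process alone. For fixed $\xi$ it is bounded, by \eqref{contraction} and the uniform continuity of $\varphi$ on $\CC^K$. Lemma \ref{lem-uniform}(i), applied to $\varphi_j(\Theta^j_n(\cdot);w)$ for each $w$, gives $I_j(\Theta^j_{n+1}(\CC))\geq c_0I_j(\Theta^j_n(\CC))$. Therefore
\begin{equation}\label{influence}
c_0M\leq I_j(D_j)\leq M,\qquad c_0^{\,k+\tau_j}\osc\xi\leq M .
\end{equation}
The second inequality forces $\tau_j$ to be large. With \eqref{contraction} it yields $\diam D_j\leq r(\xi)$, where $r(\xi)$ is deterministic and tends to $0$ as $\osc\xi\to\infty$.

Given the $K$ processes, draw independent variables $Y_j,Y_j'$, $1\leq j\leq K$, where $Y_j$ and $Y'_j$ have law $\rho_{b^j_{\tau_j}}$. Put
\[
U_j=\Theta^j_{\tau_j}(Y_j),\qquad U_j'=\Theta^j_{\tau_j}(Y'_j).
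\]
Both points lie in $D_j$. By \eqref{stopping}, the vectors $U=(U_j)_j$ and $U'=(U'_j)_j$ both have law $\nu$. The vector $U'_{-j}=(U'_l)_{l\neq j}$ is independent of the $j$-th process.

\medskip\noindent
\emph{Step 2: the influences add up.}
Let $\Delta_j=\varphi_j(U_j;\cdot)-\varphi_j(U'_j;\cdot)$. Changing one coordinate at a time gives
\[
\varphi(U)-\varphi(U')=\sum_{j=1}^K\Delta_j(U_1,\dots,U_{j-1},U'_{j+1},\dots,U'_K).
\]
Each $\Delta_j$ belongs to $\LL_{K-1,2q}$, and is bounded by $M$ on $\CC^{K-1}$ by \eqref{influence}. By Lemma \ref{lem-compact}, it has a modulus of continuity which depends neither on $\xi$ nor on the randomness. Since $\|U_l-U_l'\|\leq r(\xi)$ for all $l$, we may replace the argument of $\Delta_j$ by $U'_{-j}$ at a cost which tends to $0$ uniformly. Hence
\[
\varphi(U)=(1-K)\varphi(U')+\sum_{j=1}^Kg_j(Y_j)+o(1),\qquad g_j=\varphi_j\bigl(\Theta^j_{\tau_j}(\cdot);U'_{-j}\bigr),
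\]
where the error is bounded by a deterministic quantity tending to $0$ as $\osc\xi\to\infty$. Condition on the $K$ processes and on all $Y'_j$. The functions $g_j\in\LL_{1,q}$ are then fixed, and the $Y_j$ are independent. It follows that
\begin{equation}\label{product}
|\nu(e^{\ii\varphi})|\leq\E\prod_{j=1}^K\bigl|\rho_{b^j_{\tau_j}}(e^{\ii g_j})\bigr|+o(1).
\end{equation}

\medskip\noindent
\emph{Step 3: each factor is at most $\kappa$ with high probability.}
Condition on the $j$-th process. By \eqref{influence} there are $x,x'\in D_j$ such that
\[
f=\varphi_j(x;\cdot)-\varphi_j(x';\cdot)\in\LL_{K-1,2q}
\]
satisfies $\max_{\CC^{K-1}}|f|\geq c_0M$. Clearly $\osc g_j\geq|f(U'_{-j})|$. The conditional law of $U'_{-j}$ is $\bigotimes_{l\neq j}\rho_{a_l}$. By Lemma \ref{lem-uniform}(iii), with probability at least $1-\varepsilon$ we have $\osc g_j\geq\zeta c_0M=c_0$.

Outside an event of probability at most $K\varepsilon$, Lemma \ref{lem-uniform}(ii) therefore bounds all $K$ factors in \eqref{product} by $\kappa$. This proves \eqref{key-bound}.
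\end{proof}

\subsection{From Fourier decay to smooth densities}\label{sec-bootstrap}

\begin{proof}[Proof of Theorem \ref{thm-RDE}]
Choose $x_0\in A$ and a basis of $W$. Identify $A$ and its $d$-fold sum with $\R^m$, using the origins $x_0$ and $dx_0$. Then \eqref{RDE} is a system for compactly supported measures on $\R^m$, in which $F$ is a smooth diffeomorphism from $\R^m$ onto an open set. By Lemma \ref{key-lemma}, the Fourier transforms $\widehat\rho_a$ vanish at infinity.

Fix an integer $s\geq0$. We show that each $\rho_a$ belongs to the Sobolev space $H^s=H^s(\R^m)$. Finite measures belong to $H^{-m}$. For $t>0$, equip $H^{-m}$ with Peetre's $K$-functional \cite{BL76},
\[
\|u\|_t=\inf\bigl\{\|f\|_{H^s}+t\|g\|_{H^{-m}}:\ u=f+g\bigr\}.
\]
An operator of norm at most $B$ on both $H^s$ and $H^{-m}$ has norm at most $B$ for $\|\cdot\|_t$, whatever the value of $t$.

Let $\chi\in C^\infty_c(\R^m)$ equal $1$ near the supports of all $\rho_b^{*d}$, and set $\mathcal Uu=F_*(\chi u)$. On functions, $\mathcal Uu$ is $(\chi u/|\det DF|)\circ F^{-1}$, extended by zero. So $\mathcal U$ is bounded on $H^s$ by the chain rule. Its adjoint $g\mapsto\chi\,(g\circ F)$ is bounded on $H^m$ for the same reason, so $\mathcal U$ is bounded on $H^{-m}$. Let $B>0$ bound both operator norms.

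Choose $L$ such that $|\widehat\rho_b(\xi)|^{d-1}\leq1/(2B)$ for all $b$ and $|\xi|>L$, and split
\[
\widehat{\rho_b^{*d}}=1_{|\xi|\leq L}\,\widehat\rho_b^{\,d}+\bigl(1_{|\xi|>L}\,\widehat\rho_b^{\,d-1}\bigr)\widehat\rho_b .
\]
The first term is the transform of a function whose $H^s$ norm is at most a constant $C_{s,L}$. The second comes from applying to $\rho_b$ a Fourier multiplier bounded by $1/(2B)$. With \eqref{RDE} we obtain
\[
\max_a\|\rho_a\|_t\leq B\max_b\|\rho_b^{*d}\|_t\leq BC_{s,L}+\frac12\max_b\|\rho_b\|_t .
\]
All terms are finite, so $\|\rho_a\|_t\leq2BC_{s,L}$ for every $t$. We can thus write $\rho_a=f_t+g_t$, with $f_t$ bounded in $H^s$ and $g_t\to0$ in $H^{-m}$ as $t\to\infty$. By weak compactness, $\rho_a\in H^s$. Since $s$ is arbitrary, Sobolev embedding shows that $\rho_a$ has a $C^\infty$ density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-smooth}]
Take $(\rho_a)$ from Lemma \ref{lem-messages}. As $\mu$ is not extremal, the second case of Theorem \ref{thm-RDE} holds, with $A=x_0+W$ and $W\neq\{0\}$. By homogeneity we may assume that $0\in\Lambda$. For $w\in\partial_{\rm in}\Lambda$, let $n_w\geq1$ be the number of its neighbors outside $\Lambda$. By Lemma \ref{lem-messages}, the law of $h^\Lambda$ is
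\[
\sum_{\eta\in\Z_q^\Lambda}\mu(\sigma_\Lambda=\eta)\bigotimes_{w\in\partial_{\rm in}\Lambda}\rho_{\eta_w}^{*n_w}.
\]
Each term has a compactly supported smooth density on $\prod_w(n_wx_0+W)$.
\end{proof}

\subsection{Two examples}\label{sec-examples}

\subsubsection{The space $W$ can be a proper subspace}

Consider the four-state clock model with $\Phi(a,b)=-\cos(\pi(a-b)/2)$ and $\Psi=0$. One can encode a spin by a pair $(s,t)\in\{\pm1\}^2$ so that the interaction reads $-(ss'+tt')/2$. The model then consists of two independent Ising models, and $Q$ is invertible for $\beta>0$. The free state is a product of two Ising free states, and is not extremal for large $\beta$. Its pure components are products as well. The effective fields therefore have the form $h_1s+h_2t$, so that $\dim W=2<3=\dim\HH$.

\subsubsection{Invertibility cannot be dropped}

Let $q>d+2$ be even. Choose $f:\Z_q\to\R$ with distinct non-zero values such that $\sum_af(a)=0$, $\sum_af(a)^2=q$ and $\max_af(a)^2<4/3$. This is possible with a symmetric set of values close to $\pm1$. Put
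\[
Q(a,b)=P(a,b)=\frac1q\Bigl(1+\frac34f(a)f(b)\Bigr).
\]
This matrix is positive, symmetric and stochastic, with range spanned by $\mathbf 1$ and $f$. It has the eigenvalue $3/4$, and $d(3/4)^2>1$. By the Kesten--Stigum criterion, the associated Markov chain state is not extremal.

Each message has the form $[\log(1+tf)]$, with $t$ in the open interval $I$ on which $1+tf$ is positive. Hence $h^{\{0\}}$ takes its values in a smooth image of $I^{d+1}$. Since $d+1<q-1$, this image is Lebesgue null in $\HH$.

On the other hand, no proper affine subspace carries the law of $h^{\{0\}}$. Indeed, suppose that $\ell(h^{\{0\}})$ is a.s.\ constant for a linear form $\ell$. By Lemma \ref{lem-messages}(ii), $\ell$ is then $\rho_a$-a.s.\ constant. The measure $\rho_a$ has no atoms by \eqref{holder-rho}. So the analytic function $t\mapsto\sum_b\ell_b\log(1+tf(b))$ is constant on an uncountable subset of $I$, and its derivative
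\[
\sum_b\frac{\ell_bf(b)}{1+tf(b)}
\]
vanishes identically. The poles are distinct, so $\ell=0$. The law of $h^{\{0\}}$ thus has no density on any affine subspace of $\HH$.

\end{document}
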